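\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Riemann mapping problem]{The Riemann mapping problem for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which domains of quaternions or octonions are bijective slice regular images of the unit ball, with no symmetry assumption. Every domain, whatever its topology, becomes such an image once a relatively closed null set is removed. In general this set cannot be dispensed with. We characterize the bounded domains that are exact images under maps regular up to the boundary. We also prove that a bounded image determines the map up to a real M\"obius transformation, unless almost all boundary values lie on Darboux cyclides. As an application, we decide which ellipsoids are images of the ball.
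\end{abstract}

\maketitle

\section{Introduction}

A basic problem of noncommutative complex analysis is to understand the mappings defined by power series. In one complex variable the answer is the Riemann mapping theorem.

Let $\A$ be the algebra $\mathbb H$ of quaternions or the algebra $\mathbb O$ of octonions, let $N\in\{4,8\}$ be its dimension, and let $\B$ be its open unit ball. The sums of the convergent series $\sum_n x^na_n$ on $\B$ are the \emph{slice regular} functions of Gentili and Struppa \cite{GS}. Their theory was extended to real alternative *-algebras in \cite{GP}, and a Cauchy formula valid without associativity was proved in \cite{GPR}. We call \emph{Riemann map} onto a domain $U\subseteq\A$ any slice regular bijection $f:\B\to U$.

Riemann maps are known to exist when $U$ is obtained by rotating, about the real axis, a simply connected proper subdomain of $\C$ invariant under conjugation (see \cite{GGS1,GGS2}). One simply rotates the classical Riemann map. The resulting series has real coefficients, and the method says nothing about other domains. Nor can the classical proof be imitated, because slice regularity is lost under composition and inversion.

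The purpose of this paper is to treat domains with no symmetry. We obtain three results.

\smallskip
\noindent\emph{Existence} (Theorem \ref{T:exist}). For \emph{every} domain $U\subseteq\A$ there is a slice regular diffeomorphism of $\B$ onto an open subset of $U$ of full measure. There is also a slice regular local diffeomorphism of $\B$ onto the whole of $U$.

\smallskip
\noindent\emph{Exact images} (Proposition \ref{P:obstruction} and Theorem \ref{T:char}). If $U$ is bounded and $\partial U$ contains no round $(N-2)$-sphere, then every injective slice regular map $\B\to U$ omits a set of positive $(N-1)$-dimensional measure. A bounded domain admits a Riemann map regular up to the boundary if and only if its boundary is swept by a loop of round spheres whose moments vanish.

\smallskip
\noindent\emph{Uniqueness} (Theorem \ref{T:unique}). Two Riemann maps onto the same bounded domain differ by a real M\"obius transformation of $\B$, unless almost all their boundary values lie on countably many cyclides. These are special algebraic hypersurfaces of degree at most four. No boundary regularity is assumed here.
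\smallskip

The main tool is the fact that a slice regular function is a holomorphic curve in the space of round $(N-2)$-spheres. Over $\mathbb H$ this is the twistor transform of Gentili, Salamon and Stoppato \cite{GSS}. The quadratic equation that we use for these spheres comes from the normal function of \cite{GP}, and was used by Bisi and Winkelmann \cite{BW} to study omitted values.

The existence theorem is modelled on the results of Forn\ae ss and Stout \cite{FS1,FS2} on polydiscs in complex manifolds, and we borrow their idea of joining pieces by thin tubes. The characterization rests on the theorem of Wermer \cite{W} and Harvey--Lawson \cite{HL} on boundaries of complex curves. For uniqueness we attach to two Riemann maps a curve in the bidisc that exits through the torus, as do the distinguished varieties of \cite{AM}. This curve forces the boundary spheres of the two maps to meet in codimension one, and the classical description of cyclides by reguli then applies.

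\section{Preliminaries}

\subsection{Slice regular functions}
Let $\su=\{I\in\A: I^2=-1\}$. For $z=r+si\in\C$ and $I\in\su$ put $z_I=r+sI$, and let $\C_I=\{z_I:z\in\C\}$. If $D\subseteq\C$ is invariant under conjugation, set $\Omega_D=\{z_I: z\in D,\ I\in\su\}$. Thus $\B=\Omega_\D$ and $\partial\B=\Omega_\T$, where $\D$ is the unit disc and $\T=\partial\D$.

The elements of $\A_\C=\A\otimes_\R\C\simeq\C^N$ are written $v=a+b\ui$ with $a,b\in\A$. We set $\re v=a$, $\im v=b$ and $\bar v=a-b\ui$. A \emph{stem function} is a map $F:D\to\A_\C$ with $F(\bar z)=\overline{F(z)}$. It induces the function
\[
f:\Omega_D\to\A,\qquad f(z_I)=\re F(z)+I\,\im F(z),
\]
which is called \emph{slice regular} if $D$ is open and $F$ is holomorphic. Capital letters will denote the corresponding stem functions. At a real point $t$ we have $f(t)=F(t)$ and
\begin{equation}\label{realdiff}
df_t(u)=uF'(t)\qquad\forall u\in\A .
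\end{equation}
By the Cauchy formula of \cite{GPR}, if holomorphic stem functions converge locally uniformly on $D$, then the induced functions converge locally uniformly on $\Omega_D$ together with all their derivatives. By invariance of domain, an injective slice regular function is a homeomorphism onto an open set.

\subsection{Round spheres}
Extend the Euclidean scalar product $\langle\cdot,\cdot\rangle$ of $\A$ to a complex bilinear form on $\A_\C$, and put $\nu(v)=\langle v,v\rangle$. For $v=a+b\ui$ and $c\in\A$,
\[
\nu(v-c)=|c-a|^2-|b|^2-2i\langle c-a,b\rangle .
\]
Right multiplication by $b\neq0$ is a similarity sending $1$ to $b$. Therefore
\[
S(v):=\{a+Ib: I\in\su\}=\{c\in\A:\nu(v-c)=0\}.
\]
This is the round $(N-2)$-sphere with centre $a$ and radius $|b|$ lying in the hyperplane through $a$ orthogonal to $b$. It reduces to a point if $b=0$. A slice regular function $f$ maps $\{z_I:I\in\su\}$ onto $S(F(z))$. Hence $f$ takes the value $c$ on that set exactly when $z$ is a zero of the holomorphic function
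\[
Q_c:=\nu(F-c).
\]

\begin{Lem}\label{L:meet}
If $\nu(F(z)-G(w))=0$, then $f(z_I)=g(w_I)$ for some $I\in\su$.
\end{Lem}

\begin{proof}
The hypothesis says that $0\in S(F(z)-G(w))$.
\end{proof}

\begin{Lem}\label{L:rank}
Let $z\notin\R$ and $c=f(z_I)$. The differential of $f$ at $z_I$ is invertible if $Q_c'(z)\neq0$, and has rank at most $N-2$ otherwise.
\end{Lem}

\begin{proof}
Write $F(z)=a+b\ui$. If $b=0$, then $Q_c'(z)=0$ and the rank is at most $2$. Let $b\ne0$. Then $F(z)-c=-Ib+b\ui$, so the real linear map $\ell=\langle F(z)-c,\cdot\,\rangle:\A\to\C$ is onto. Its kernel is the tangent space of $S(F(z))$ at $c$, which equals $df(\C_I^\perp)$. Differentiating the identity $\nu(F(z)-f(z_I))=0$ gives $Q_c'(z)\xi=2\ell(df(\xi_I))$ for all $\xi\in\C$, and the claim follows.
\end{proof}

\begin{Rem}\label{R:isometry}
The function $f$ is a Riemann map onto $U$ exactly when the sets $S(F(z))$, for $z\in\D$ with $\im z\ge0$, partition $U$ and are not points for $\im z>0$. For an isometry $T$ of $\A$, extended to $\A_\C$, we have $S(Tv)=T(S(v))$. So $T\circ F$ then induces a Riemann map onto $T(U)$.
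\end{Rem}

\section{Riemann mapping theorem}

Let $D_n$ be the closed unit disc centred at $3n$. A \emph{chain of length $n$} is a set
\[
L=D_0\cup\dots\cup D_n\cup\bigcup_{k=1}^n\{r+si:\ 3k-3\le r\le 3k,\ |s|\le\eta_k\},\qquad 0<\eta_k<1 .
\]
The compact set $\Omega_L$ consists of $n+1$ balls joined by thin tubes, and it is contractible. For a map $g$ on a compact set $K$, let $\|g\|_K$ be the sum of its supremum norm and its Lipschitz constant. Polynomials are understood to have their coefficients on the right. We first show how to add one ball.

\begin{Lem}\label{L:step}
Let $U$ be a domain and $L$ a chain of length $n$. Let $f$ be a polynomial with $f(\Omega_L)\subseteq U$ and with invertible differential on $\Omega_L$. Let $E\subseteq U$ be a closed ball with centre $c$ and radius $\rho$, and put $h(x)=c+\rho(x-3n-3)$.

For every $\varepsilon>0$ there are a chain $L'\supseteq L$ of length $n+1$ and a polynomial $p$ such that $p(\Omega_{L'})\subseteq U$, $dp$ is invertible on $\Omega_{L'}$, and
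\[
p(0)=f(0),\qquad \|p-f\|_{\Omega_L}<\varepsilon,\qquad \|p-h\|_{\Omega_{D_{n+1}}}<\varepsilon .
\]
If $f$ is injective on $\Omega_L$ and $f(\Omega_L)\cap E=\emptyset$, then $p$ can be chosen injective on $\Omega_{L'}$.
\end{Lem}

\begin{proof}
Let $\Sigma=[3n+1,3n+2]$. Choose a smooth immersed arc $\gamma:\Sigma\to U$ that agrees with $f$ near $3n+1$ and with $h$ near $3n+2$.

Under the additional hypothesis we choose $\gamma$ with more care. The set $K=f(\Omega_L)\cup E$ is a disjoint union of two contractible compact sets. By Alexander duality $\A\setminus K$ is connected, and by the Mayer--Vietoris sequence so is $U\setminus K$. Moreover $f$ is injective on a neighbourhood of $\Omega_L$, so $f(t)\notin K$ for $t$ slightly larger than $3n+1$. Since $N\ge3$, we may take $\gamma$ embedded and meeting $K$ only at its endpoints.

Let $X$ be the union of $\Sigma$ with the closed $\delta$-neighbourhoods of $L$ and $D_{n+1}$, where $\delta$ is small. The maps $F$, $\gamma$ and $H$ define a single stem function $\Phi$ on $X$. Its derivative is continuous on $X$ and holomorphic in the interior, and $\C\setminus X$ is connected. By Mergelyan's theorem, $\Phi'$ is a uniform limit of polynomials on $X$. Replacing each polynomial $P(z)$ by $(P(z)+\overline{P(\bar z)})/2$, we may assume that the coefficients lie in $\A$. Integrating from $0$, we get polynomial stem functions $P_k$ with $P_k(0)=f(0)$, such that $P_k\to\Phi$ and $P_k'\to\Phi'$ uniformly on $X$.

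The induced polynomials $p_k$ converge in $C^1$ to $f$ near $\Omega_L$, to $h$ near $\Omega_{D_{n+1}}$, and to $\gamma$ along $\Sigma$. Put $Y=\Omega_L\cup\Sigma\cup\Omega_{D_{n+1}}$. For large $k$ the two estimates hold, $p_k(Y)\subseteq U$, and $dp_k$ is invertible on $Y$. On $\Sigma$ the last assertion follows from \eqref{realdiff}.

Under the additional hypothesis, $p_k$ is injective on $Y$ for large $k$. Otherwise, along a subsequence, there are convergent sequences $x_k\neq y_k$ in $Y$ with $p_k(x_k)=p_k(y_k)$. They have the same limit $x$, because the limit map is injective on $Y$. If $x\in\Omega_L\cup\Omega_{D_{n+1}}$, this contradicts the $C^1$ convergence near $x$ to a local diffeomorphism. In the remaining case $x_k,y_k\in\Sigma$ for large $k$, and we contradict $\gamma'(x)\ne0$.

Fix a large $k$ and put $p=p_k$. All the properties just obtained on $Y$ persist on a neighbourhood of $Y$. This neighbourhood contains $\Omega_{L'}$ if $\eta_{n+1}$ is small enough.
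\end{proof}

\begin{Thm}[Riemann mapping theorem]\label{T:exist}
Let $U\subseteq\A$ be a domain and let $c_0\in U$.
\begin{itemize}
\item[(i)] There is a slice regular diffeomorphism $f$ of $\B$ onto an open subset of $U$ such that $f(0)=c_0$ and $U\setminus f(\B)$ has Lebesgue measure zero.
\item[(ii)] There is a slice regular local diffeomorphism $f$ on $\B$ with $f(0)=c_0$ and $f(\B)=U$.
\end{itemize}
\end{Thm}

\begin{proof}
(i) Let $\mu$ be the Gaussian measure on $\A$. Start with $L_0=D_0$ and $f_0(x)=c_0+\rho x$, where $\rho>0$ is small. By repeated use of Lemma \ref{L:step} we shall construct chains $L_0\subseteq L_1\subseteq\cdots$ and polynomials $f_n$ embedding $K_n:=\Omega_{L_n}$ into $U$.

Once $f_n$ is chosen, fix $\delta_n>0$ so small that every map $g$ with $\|g-f_n\|_{K_n}\le\delta_n$ is a bi-Lipschitz embedding of $K_n$ into $U$ and satisfies
\begin{equation}\label{measure}
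\mu(g(K_n))\ge\mu(f_n(K_n))-2^{-n}.
\end{equation}
This is possible because $f_n$ is bi-Lipschitz on $K_n$, and because the area formula shows that $\mu(g(K_n))$ is continuous at $f_n$ for this norm. At every step we require
\begin{equation}\label{fast}
\|f_{m+1}-f_m\|_{K_m}\le2^{-m-1}\min_{n\le m}\delta_n .
\end{equation}

The balls are added in blocks. Suppose that a block has ended at step $n$, and let $W_n=U\setminus f_n(K_n)$. By Vitali's theorem, the nonempty open set $W_n$ contains disjoint closed balls $E_1,\dots,E_k$ of total measure larger than $\mu(W_n)/2$. Add them one at a time. When adding $E_j$, apply the lemma in the domain $U\setminus(E_{j+1}\cup\dots\cup E_k)$, so that the remaining balls stay free. If the errors in these $k$ steps are small enough, the area formula gives $\mu(W_{n+k})<\mu(W_n)/2$.

By \eqref{fast}, the stem functions $F_n$ converge locally uniformly on the union $\Delta$ of the interiors of the chains. The limit induces a slice regular function $g$ on $\Omega_\Delta$, which extends to each $K_n$ with $\|g-f_n\|_{K_n}\le\delta_n$. Hence $g$ maps $\Omega_\Delta$ injectively into $U$, with invertible differential. The sets $g(\partial K_n)$ are null. So \eqref{measure}, applied at the ends of the blocks, yields $\mu(g(\Omega_\Delta))=\mu(U)$.

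The domain $\Delta\neq\C$ is simply connected and invariant under conjugation. Its Riemann map $\varphi:\D\to\Delta$, normalized by $\varphi(0)=0$ and $\varphi'(0)>0$, commutes with conjugation. Thus $z_I\mapsto\varphi(z)_I$ is a diffeomorphism of $\B$ onto $\Omega_\Delta$. Its composition with $g$ is induced by $G\circ\varphi$, so it is slice regular. This composition is the required map.

(ii) Choose closed balls $E_1,E_2,\dots\subseteq U$ such that the concentric balls of half the radius cover $U$. Add them in turn, using only the first part of Lemma \ref{L:step}. If the errors decrease fast enough, the limit $g$ takes its values in $U$ and has invertible differential. We can also keep $g$ so close, on $\Omega_{D_n}$, to the affine map onto $E_n$ that its image contains the corresponding half ball. Then $g(\Omega_\Delta)=U$, and we conclude as in (i).
\end{proof}

\section{Exact images of the ball}

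We begin by showing that the null set in Theorem \ref{T:exist} is needed. For a bounded injective slice regular function $f$ on $\B$, let $K_F\subseteq\A_\C$ be the set of limit points of $F(z)$ as $|z|\to1$. It is compact, connected and invariant under conjugation. Since $f$ is a homeomorphism onto its image,
\begin{equation}\label{cluster}
S(v)\subseteq\partial f(\B)\qquad\forall v\in K_F .
\end{equation}
Moreover $K_F\not\subseteq\A$. Otherwise $\im F=0$ by the maximum principle, and $F$ would be constant.

\begin{Prop}\label{P:obstruction}
Let $U$ be a bounded domain whose boundary contains no round $(N-2)$-sphere. If $f:\B\to U$ is slice regular and injective, then $U\setminus f(\B)$ has positive $(N-1)$-dimensional Hausdorff measure.
\end{Prop}

\begin{proof}
Take $v_0\in K_F\setminus\A$. The sphere $S(v_0)\subseteq\overline U$ contains a point $c$ of $U$. The continuum $K_F$ contains $v_0$ and $\bar v_0$, so it has arbitrarily small subcontinua $K'$ containing $v_0$ and some $v_1\ne v_0$.

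Consider the $2$-planes passing close to $c$ and parallel to the normal plane of $S(v_0)$ at $c$. If $K'$ is small, each of them meets $S(v)$, for $v\in K'$, in exactly one point near $c$. This point depends continuously on $v$, and it lies in $U\setminus f(\B)$ by \eqref{cluster}. Since $S(v_0)\ne S(v_1)$, the points corresponding to $v_0$ and $v_1$ differ for almost every plane. Hence almost every such plane meets $U\setminus f(\B)$ in a set of positive length. Eilenberg's inequality gives the result.
\end{proof}

We say that a Riemann map onto $U$ is \emph{regular up to the boundary} if it extends to a slice regular diffeomorphism between neighbourhoods of $\overline\B$ and $\overline U$.

\begin{Def}
A \emph{sweep} of $\partial U$ is a real analytic stem function $\Gamma:\T\to\A_\C$ whose induced map $\partial\B\to\A$ is a smooth embedding with image $\partial U$. It has \emph{vanishing moments} if
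\[
\int_\Gamma p(v)\,dv_j=0
\]
for every holomorphic polynomial $p$ on $\C^N$ and every coordinate $v_j$.
\end{Def}

Geometrically, a sweep decomposes $\partial U$ into two points and a family of round spheres. The loop $\Gamma$ records their centres, radii and normals. The moment condition does not depend on its parametrization.

We use the following theorem of Wermer \cite{W} and Harvey--Lawson \cite{HL}. \emph{Let $\Gamma:\T\to\C^N$ be a real analytic embedding with vanishing moments. Then $\Gamma(\T)$ bounds a unique bounded irreducible complex curve. Its normalization is a compact connected bordered Riemann surface $M$, whose boundary is analytically identified with $\T$, and $\Gamma$ extends holomorphically to $M$.}

\begin{Thm}\label{T:char}
A bounded domain $U\subseteq\A$ admits a Riemann map regular up to the boundary if and only if $\partial U$ has a sweep with vanishing moments.
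\end{Thm}

\begin{proof}
If $f$ is such a map, then $F|_\T$ is a sweep, and its moments vanish by Cauchy's theorem.

Conversely, let $\Gamma$ be a sweep with vanishing moments. It is an embedding, because the induced map embeds the unit circle of $\C_I$. Let $F:M\to\A_\C$ be the extension given by the theorem above. By uniqueness, conjugation lifts to an antiholomorphic involution $\tau$ of $M$, with $F\circ\tau=\overline F$. After replacing $\Gamma(z)$ by $\Gamma(\bar z)$ if necessary, we may identify a collar of $\partial M$ with $\{1-\delta<|z|\le1\}$. There $F$ extends across $\T$ and induces a slice regular function $f$ near $\partial\B$. We must show that $M$ is a disc and that the resulting map is bijective.

\emph{Counting zeros.} For $c\notin\partial U$, the function $Q_c=\nu(F-c)$ has no zeros on $\T$. The number $n(c)$ of its zeros in $M$ is therefore constant on each of the two components of $\A\setminus\partial U$. Letting $c\to\infty$, we see that it vanishes on the unbounded one.

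Take $z\in\T\setminus\R$ and $c=f(z_I)$. The only zeros of $Q_c$ on $\T$ are $z$ and $\bar z$. They are simple by Lemma \ref{L:rank}, since $df$ has rank at least $N-1$ at $z_I$. Put $c^\pm=f((1\pm\varepsilon)z_I)$ with $\varepsilon$ small. By Rouch\'e's theorem, the only zeros of $Q_{c^\pm}$ near $\T$ are the simple zeros $(1\pm\varepsilon)z$ and $(1\pm\varepsilon)\bar z$, and $n(c^-)=n(c^+)+2$. Hence
\begin{equation}\label{two}
n(c)=2\qquad\forall c\in U .
\end{equation}
Each point of $\partial U$ is a limit of exterior points. By Hurwitz's theorem, $Q_c$ has no zeros in the interior $M^\circ$ for any $c\notin U$. In other words, $S(F(\zeta))\subseteq U$ for all $\zeta\in M^\circ$.

\emph{The surface is a disc.} The zeros of $Q_c$ are symmetric under $\tau$. Those on the fixed curves of $\tau$ have even order, because $Q_c\ge0$ on these curves. By \eqref{two}, the zeros of $Q_c$, for $c\in U$, form a single orbit $\pi(c)\in M^\circ/\tau$. The map $\pi:U\to M^\circ/\tau$ is continuous, proper and surjective, and its fibres $S(F(\zeta))$ are connected.

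Since $\partial U$ is a smoothly embedded sphere, $U$ is simply connected by van Kampen's theorem. So $\pi$ lifts to the universal covering of $M^\circ/\tau$. The lift is constant on the fibres of $\pi$, and hence descends to a section of that covering. Therefore $M^\circ/\tau$ is simply connected, and the compact surface $M/\tau$ is a disc. Its boundary consists of the arc $\T/\tau$ and the fixed set of $\tau$, which must be a single arc. It follows that $\chi(M)=2-1=1$, so $M$ is a disc.

\emph{Conclusion.} Identify $M$ conformally with $\overline\D$ in such a way that $\tau$ becomes conjugation. This identification is analytic across the boundary. Now $F$ is a holomorphic stem function near $\overline\D$, the map $F|_\T$ is still a sweep, and $f(\B)=U$.

Let $c\in U$. If $Q_c$ has a real zero $t$, then it is exactly double by \eqref{two}, so $F'(t)\ne0$. Otherwise $Q_c$ has two simple zeros $z,\bar z$, and then $\im F(z)\ne0$. In both cases $c$ has exactly one preimage, and $df$ is invertible there by \eqref{realdiff} or Lemma \ref{L:rank}. The same two facts show that $df$ is invertible on $\partial\B$, where its rank is at least $N-1$. Hence $f$ is a diffeomorphism near $\overline\B$.
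\end{proof}

\section{Uniqueness}

Let $\PP$ be the space of real polynomials in $c\in\A$ spanned by $1$, the coordinates of $c$, and $|c|^2$. Its nonconstant elements are irreducible. A \emph{(Darboux) cyclide} is the zero set of a nonzero polynomial that is a sum of products of two elements of $\PP$. Hyperspheres and quadrics are examples.

The elements of $\PP$ vanishing on a round $m$-sphere $S$, with $m\ge1$, form a subspace $\PP(S)$ of dimension $N-m$ whose common zero set is $S$. We say that two round $(N-2)$-spheres $S,S'$ \emph{cross} if $S\cap S'$ is an $(N-3)$-sphere. In that case
\begin{equation}\label{cross}
\dim\big(\PP(S)\cap\PP(S')\big)=1,\qquad \PP(S)+\PP(S')=\PP(S\cap S').
\end{equation}

If $f$ is a bounded Riemann map, then $F$ has a radial limit $F(z)$ at almost every $z\in\T$. Each $Q_c$ is a bounded holomorphic function that does not vanish identically. By the theorem of F.\ and M.\ Riesz,
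\begin{equation}\label{null}
\{z\in\T: c\in S(F(z))\}\ \text{ has measure zero for every }c\in\A .
\end{equation}

\begin{Lem}\label{L:regulus}
Let $f,g$ be bounded Riemann maps and let $A,A'\subseteq\T$ be open arcs. Suppose that $S(F(z))$ and $S(G(w))$ cross for almost every $(z,w)\in A\times A'$. Then a single cyclide contains $S(F(z))$ for almost every $z\in A$.
\end{Lem}

\begin{proof}
By Fubini's theorem and \eqref{null}, there are three distinct spheres $S_1,S_2,S_3$ of the form $S(G(w))$ that cross $S(F(z))$ for almost every $z\in A$. We consider only these $z$. Put $P_k=\PP(S_k)$ and $P_z=\PP(S(F(z)))$.

Suppose first that two of the $P_k$ meet nontrivially, say $P_1\cap P_2=\R Y$. If $Y\notin P_z$, then $P_z$ is spanned by its intersections with $P_1$ and $P_2$, so $P_z+P_1=P_1+P_2$. By \eqref{cross}, $S(F(z))$ then contains an $(N-3)$-sphere independent of $z$. By \eqref{null}, this happens only for a null set of $z$. Thus $S(F(z))\subseteq\{Y=0\}$ for almost every $z$.

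Suppose now that the $P_k$ meet pairwise trivially. Then $P_z$ is the sum of a line in $P_1$ and a line in $P_2$. If $P_3\cap(P_1\oplus P_2)$ is a line $\R Y$, then $Y\in P_z$, and again $S(F(z))\subseteq\{Y=0\}$. Otherwise $P_3=\{Y+\Lambda Y:Y\in P_1\}$ for an isomorphism $\Lambda:P_1\to P_2$. Since $P_z$ meets $P_3$, it is spanned by $Y$ and $\Lambda Y$ for some nonzero $Y\in P_1$. If $Y_1,Y_2$ is a basis of $P_1$, the determinant
\[
Y_1\,(\Lambda Y_2)-Y_2\,(\Lambda Y_1)
\]
therefore vanishes on $S(F(z))$. This polynomial is not zero, because $Y_1$ is irreducible and is proportional to neither of the irreducible polynomials $Y_2$ and $\Lambda Y_1$.
\end{proof}

\begin{Thm}[Uniqueness]\label{T:unique}
Let $f,g$ be Riemann maps onto the same bounded domain $U$. Then one of the following holds.
\begin{itemize}
\item[(i)] $f=g\circ m$, where $m(x)=\pm(x-t)(1-tx)^{-1}$ for some $t\in(-1,1)$.
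\item[(ii)] There are countably many cyclides such that, for almost every $z\in\T$, the set $S(F(z))\subseteq\partial U$ is an $(N-2)$-sphere contained in one of them.
\end{itemize}
\end{Thm}

\begin{proof}
\emph{A curve in the bidisc.} Let $h=g^{-1}\circ f$, which is a homeomorphism of $\B$, and let
\[
V=\{(z,w)\in\D^2:\nu(F(z)-G(w))=0\}.
\]
By Lemma \ref{L:meet}, for each $(z,w)\in V$ there is $I\in\su$ with $h(z_I)=w_I$. Hence, along $V$, we have $|z|\to1$ if and only if $|w|\to1$. So $V$ is a complex curve and a finite branched covering of the $z$-disc. For real $z$, the fibre is $\{w,\bar w\}$, where $h(z)=w_I$. Since the branch values are discrete, $V$ has one or two sheets.

If there is one sheet, $V$ is the graph of a proper holomorphic map $\varphi:\D\to\D$ that is real on $(-1,1)$. On that interval $F=G\circ\varphi$, and hence the same holds on $\D$. Since $f$ is injective, so is $\varphi$. This gives (i).

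Assume from now on that there are two sheets $w_1(z),w_2(z)$. The functions $e_1=w_1+w_2$ and $e_2=w_1w_2$ are holomorphic on $\D$. Since $|e_2|<1$ and $|e_2|\to1$ at $\T$, the function $e_2$ is a nonconstant finite Blaschke product. Near any point of $\T$, the imaginary part of $e_1/\sqrt{e_2}$ tends to zero, because $|w_1/w_2|\to1$. By reflection, $e_1$ also extends holomorphically across $\T$.

Thus, outside a finite set $Z\subseteq\T$, we have $e_1^2\ne4e_2$ and $e_2\ne1$. There the roots $w_1(z),w_2(z)\in\T$ are locally continuous, and they are neither equal nor conjugate. Hence the arc
\[
A(z)=\{w\in\T:\ \im w>0,\ \re w\text{ lies strictly between }\re w_1(z)\text{ and }\re w_2(z)\}
\]
is not empty.

\emph{The boundary spheres cross.} Fix $z\in\T\setminus Z$ at which the radial limit $F(z)=a+b\ui$ exists. We claim that $S(F(z))$ and $S(G(w))$ cross for almost every $w\in A(z)$.

By Lemma \ref{L:meet}, there are $I_1(r),I_2(r)\in\su$ with $h(rz_{I_j(r)})=w_j(rz)_{I_j(r)}$. Let $r\to1$ along a sequence for which $I_j(r)\to I_j$, $j=1,2$. By \eqref{null} applied to $g$, for almost every $w\in A(z)$ the radial limit $G(w)$ exists and the closed set
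\[
E=\{I\in\su: a+Ib\in S(G(w))\}
\]
contains neither $I_1$ nor $I_2$. Fix such a $w$.

Let $\beta$ be any path in $\su$ from $I_1$ to $I_2$. Extend it by shortest arcs to a path from $I_1(r)$ to $I_2(r)$. The continuous function $I\mapsto\langle h(rz_I),1\rangle/|h(rz_I)|$ takes, at the two endpoints, values tending to $\re w_1(z)$ and $\re w_2(z)$. So for $r$ near $1$ it equals $\re w$ at some point $I(r)$ of the path. This means that
\[
f(rz_{I(r)})\in S(G(\rho w)),\qquad\text{where }\rho=|h(rz_{I(r)})|\to1 .
\]
Every limit point of $I(r)$ therefore lies on $\beta$ and belongs to $E$. Hence $E$ separates $I_1$ from $I_2$ in $\su$.

In particular $E$ is a nonempty proper subset of $\su$, so $b\ne0$, and $S(F(z))\cap S(G(w))$ disconnects the sphere $S(F(z))$. A nonempty intersection of round spheres is a round sphere or a point. To disconnect $S(F(z))$ it must have dimension $N-3$. This proves the claim.

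Finally, every point of $\T\setminus Z$ lies in an open arc $A$ such that the arcs $A(z)$, $z\in A$, contain a common open arc $A'$. Countably many such arcs $A$ cover $\T\setminus Z$, and Lemma \ref{L:regulus} yields (ii).
\end{proof}

\begin{Cor}
Let $U$ be a bounded domain whose boundary is a connected real analytic hypersurface not contained in a cyclide. Then any two Riemann maps onto $U$ differ by a real M\"obius transformation of $\B$.
\end{Cor}

\begin{proof}
In case (ii), by \eqref{null}, some cyclide $C$ contains uncountably many distinct $(N-2)$-spheres lying in $\partial U$. Any two of them meet in a set of zero $(N-2)$-dimensional measure. This is impossible, since the proper analytic subset $C\cap\partial U$ of $\partial U$ has finite $(N-2)$-dimensional measure.
\end{proof}

\section{Applications: ellipsoids}

In the plane, every ellipse is a conformal image of the disc. The quaternionic and octonionic situation is very different, even if no boundary regularity is required of the map.

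\begin{Prop}
A solid ellipsoid $U\subseteq\A$ admits a Riemann map if and only if at least $N-1$ of its semiaxes are equal.
\end{Prop}

\begin{proof}
By Remark \ref{R:isometry} we may move $U$ by isometries. If $N-1$ semiaxes are equal, we may assume that $U=\Omega_D$ for an ellipse $D$. The normalized classical Riemann map of $D$ then induces the required map.

Conversely, let $f$ be a Riemann map onto $U=\{\sum_jc_j^2/a_j^2<1\}$, where $a_1\ge\dots\ge a_N$. We choose the orthonormal basis so that its first and last vectors are $1$ and $J\in\su$. By \eqref{cluster}, $\partial U$ contains a round $(N-2)$-sphere, which must be a hyperplane section. The interlacing of eigenvalues gives $a_2=\dots=a_{N-1}=:a$.

Suppose that $a_1>a>a_N$. Then
\[
\sum_jc_j^2/a_j^2-|c|^2/a^2=\beta^2c_N^2-\alpha^2c_1^2
\]
for some $\alpha,\beta>0$. So the round sections are those orthogonal to $q_\pm=\alpha\pm\beta J$. Their centres lie on the lines $\R p_\pm$, where $p_\pm=a_1^2\alpha\pm a_N^2\beta J$ is not parallel to $q_\pm$.

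By \eqref{cluster}, $\im v\in\R q_+\cup\R q_-$ for all $v\in K_F$. By the maximum principle, the components of $F$ orthogonal to $\C_J$ are constant. They vanish, as one sees at a point of $K_F\setminus\A$. Hence $S(F(z))\cap\C_J=\{f(z_J),f(\bar z_J)\}$, and $f$ maps $\B\cap\C_J$ conformally onto the ellipse $U\cap\C_J$. By reflection, $F$ is holomorphic across $\T$.

By analyticity, $\im F(\T)$ lies in one of the two lines, say $\R q_+$. The component of $F$ orthogonal to $q_+$ is then constant. Moreover $\im F$ has only finitely many zeros on $\T$, so $\re F(\T)\subseteq\R p_+$. Since $p_+$ is not parallel to $q_+$, the function $\re F$ is constant on $\T$. Thus $F$ is constant, a contradiction.
\end{proof}

\begin{ex}
The ellipsoids with $a_1>a_2=\dots=a_{N-1}>a_N$ show that the moment condition in Theorem \ref{T:char} cannot be omitted. Their boundary has the sweep $\Gamma(e^{i\theta})=p\cos\theta+(q\sin\theta)\ui$, where $p$ and $q$ are suitable positive multiples of $p_+$ and $q_+$. However,
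\[
\int_\Gamma v_1\,dv_N=\pi i\,(p_1q_N-p_Nq_1)\neq0 .
\]
Alternative (ii) of Theorem \ref{T:unique} cannot be omitted either. If $u$ is a nonreal unit vector, then $x\mapsto x$ and $x\mapsto xu$ are Riemann maps onto $\B$ that do not differ by a real M\"obius transformation.
\end{ex}

\end{document}
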